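# The curve semistability conjecture for Higgs bundles: rank three, and nilpotent fields in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruzzo and Graña Otero conjectured that a curve semistable Higgs bundle has vanishing discriminant. They proved this for nilpotent Higgs fields of rank three, and Huang disproved it in rank four. We determine what happens when either "nilpotent" or "rank three" is dropped from their theorem. In rank three the conjecture holds whenever the eigenvalues of the Higgs field are collinear, and we construct a counterexample without this hypothesis. For nilpotent fields of any rank, the conjecture holds for a given Jordan type if and only if the type is a hook other than $(3,1^k)$, $k\ge1$.

## 1. Introduction

Varieties are smooth, connected and projective over $\mathbb C$. A Higgs bundle $(E,\phi)$ of rank $r$ on $X$ is *curve semistable* if, for every morphism $g\colon C\to X$ from a curve, $g^*E$ is semistable for the induced $K_C$-valued Higgs field. Put
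$$\Delta(E)=c_2(E)-\tfrac{r-1}{2r}c_1(E)^2\in H^4(X,\mathbb Q).$$
A slope semistable Higgs bundle with $\Delta(E)=0$ is curve semistable [BH06, BG11]. A curve semistable Higgs bundle is slope semistable for every polarization. The conjecture of Bruzzo and Graña Otero [BG11], that the two conditions are equivalent, is therefore the assertion
$$(E,\phi)\text{ curve semistable}\ \Longrightarrow\ \Delta(E)=0. \tag{$*$}$$

### Previous results

* $(*)$ holds when $\phi=0$ [Na99, BH06]. It also holds on special classes of varieties, including those with nef tangent bundle and simply connected Calabi–Yau varieties [BL16, BLL19, BC23].
* Bruzzo, Graña Otero and Hernández Ruipérez [BGH23] proved $(*)$ in rank two, and whenever a Higgs Grassmannian has a divisorial component dominating $X$.
* Huang [Hu26] gave a rank four counterexample on the symmetric square of a plane quintic. Its Higgs field is nilpotent, with Jordan blocks $(2,2)$.
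* Bruzzo and Graña Otero [BG26] proved $(*)$ for nilpotent Higgs fields of rank three. They remark that their methods also cover some nilpotent cases of rank four.

These results leave open the conjecture in rank three, and the question of which nilpotent fields satisfy it in higher rank.

### New results

For $x\in X$, the endomorphisms $\phi_t$ of $E_x$, $t\in T_xX$, commute. They therefore have joint eigenvalues $\omega_1(x),\dots,\omega_r(x)\in T_x^*X$. We say that the eigenvalues are *collinear* if, for every $x$, they lie on an affine line in $T_x^*X$.

The *type* of $\phi$ is the Jordan type of $\phi_t$ at a general point $(x,t)$ of the tangent bundle. It consists of one partition for each distinct eigenvalue. The type of a nilpotent field is a single partition of $r$.

**Theorem A (rank three).**

1. *A curve semistable Higgs bundle of rank three with collinear eigenvalues has $\Delta(E)=0$. This applies in particular whenever $\phi$ has at most two distinct eigenvalues.*
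2. *There is a curve semistable Higgs bundle of rank three on a surface with $\det E\cong\mathcal O$ and $c_2(E)=24$. It is stable for every polarization.*

Thus the least rank in which the conjecture fails is three.

**Theorem B (nilpotent fields).** *Let $\lambda$ be a partition of $r$.*

1. *Suppose $\lambda=(p,1^{r-p})$, where $p\ne3$ or $r=3$. Then every curve semistable Higgs bundle with nilpotent field of type $\lambda$ has $\Delta(E)=0$.*
2. *For every other $\lambda$ there is a curve semistable Higgs bundle with nilpotent field of type $\lambda$ and $\Delta(E)\neq0$. One can take $X=B\times B$, with $B$ any hyperelliptic curve of genus five, and $E$ a direct sum of line bundles.*

The main theorem of [BG26] is the case $r=3$. The cases $p\le2$ of part (1) follow from the earlier results above. The new positive cases are those with $p\geq4$, which include regular nilpotent fields of every rank $r\ge4$.

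**Theorem C (any rank).**

1. *$(*)$ holds if, for every $x$, the trace-free parts of the $\phi_t$, $t\in T_xX$, span a space of dimension at most one. In particular it holds if $\phi$ has diagonalizable type and collinear eigenvalues.*
2. *Every type with at least three distinct eigenvalues is the type of a counterexample to $(*)$ on a surface.*

The positive statements hold in every dimension. Taking products with projective spaces gives counterexamples in every dimension at least two. The only types we do not classify are the non-diagonalizable types of rank at least four with exactly two distinct eigenvalues.

**Corollary D.** *The conjecture holds in rank three on $X$ if either $H^0(X,S^2\Omega^1_X)=0$ or $H^0(X,S^3\Omega^1_X)=0$.*

In [BG26] both vanishings are required.

*Proof.* We may assume $\operatorname{tr}\phi=0$. If the eigenvalues are not collinear at $x$, then $\omega_1(x)$ and $\omega_2(x)$ are linearly independent. Up to sign, the coefficients of degrees two and three of the characteristic polynomial are $\omega_1^2+\omega_1\omega_2+\omega_2^2$ and $\omega_1\omega_2(\omega_1+\omega_2)$. Both are then nonzero at $x$, contrary to the hypothesis. So Theorem A(1) applies. ∎

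The idea of using Bogomolov's lemma on line subsheaves of $\Omega^1_X$ in this problem comes from [BG26]. The surface in Theorem A(2) is of the kind studied by Dimca, Papadima and Suciu [DiPS09].

## 2. Preliminaries

We use four standard results.

**(F1)** If $(E,\phi)$ is $H$-semistable on an $n$-fold and $\Delta(E)\cdot H^{n-2}=0$, then $\Delta(E)=0$. Indeed, $\operatorname{End}E$ is a semistable Higgs bundle with $c_1=0$ and $\mathrm{ch}_2\cdot H^{n-2}=0$. By [Si92, Thm. 2] it is an extension of Higgs bundles with vanishing rational Chern classes.

**(F2)** A semistable Higgs bundle on a surface has $\Delta(E)\ge0$ [Si88, La15].

**(F3)** On a surface, an invertible subsheaf of $\Omega^1_X$ is not big (Bogomolov; see [EV92, Cor. 6.9]).

**(F4)** A nef vector bundle $V$ on a surface satisfies $0\le c_2(V)\le c_1(V)^2$ [DePS94, Thm. 2.5].

### Reductions

The following reductions apply to Theorems A(1), B(1) and C(1).

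First, we may assume that $X$ is a surface. The hypotheses of A(1) and C(1) are preserved by every pullback. The type is preserved on restriction to a smooth complete intersection surface tangent to a general tangent vector. Then (F1) gives the result on $X$ from the result on this surface.

We may also twist $E$ by a line bundle, or subtract from $\phi$ a holomorphic $1$-form times the identity. Finally, we may pull back by a generically finite surjective morphism of surfaces, which multiplies $\Delta$ by the degree. We can therefore assume the following.

* *$c_1(E)=0$.* Use a Bloch–Gieseker covering [Laz04, Thm. 4.1.10].
* *The eigenvalues $\omega_i$ are global holomorphic $1$-forms.* After a finite extension of $\mathbb C(X)$, the $\phi_t$ are simultaneously triangular on the generic fibre $E_\eta$, so the $\omega_i$ are rational $1$-forms. They are regular, because for a regular local vector field $t$ the function $\omega_i(t)$ is a root of a monic polynomial with regular coefficients.
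* *Any finitely many given subspaces of $E_\eta$ extend to subbundles of $E$.* Blow up to resolve the corresponding rational sections of Grassmann bundles. We use the same letter for a subspace and its extension. Invariant subspaces extend to Higgs subbundles.

These conventions remain in force through Section 3, where $(E,\phi)$ is always curve semistable. For a Higgs subbundle $F\subset E$, curve semistability implies that
$$D_F:=-c_1(F)=c_1(E/F)$$
is nef.

Write $\xi\preceq\xi'$ if $\xi'-\xi$ is pseudoeffective. A nonzero rational $1$-form determines a saturated invertible subsheaf $N\subset\Omega^1_X$, which is a subbundle outside a finite set. We always form $N$ after making the blow-ups, and put $\nu=c_1(N)$. A nef class with positive square is big, so (F3) gives
$$D\text{ nef},\quad D\preceq c\,\nu\ \text{ for some }c\ge0\quad\Longrightarrow\quad D^2=0. \tag{2.1}$$

**Lemma 2.1.** *Let $F'\subset F$ be Higgs subbundles such that $\phi$ acts on $G=F/F'$ as a scalar $1$-form. Then $G^\vee\otimes(\det F')^{-1}$ is nef.*

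*Proof.* Let $g\colon C\to X$ be a curve and $\ell\subset g^*G$ a line subbundle. The preimage of $\ell$ in $g^*F$ is a Higgs subbundle of $g^*E$, so $\deg\ell+\deg g^*F'\le0$. Hence every line bundle quotient of $g^*(G^\vee\otimes(\det F')^{-1})$ has nonnegative degree. ∎

**Lemma 2.2.** *Let $0=F_0\subset\dots\subset F_m=E$ be Higgs subbundles such that $\phi$ is scalar on each $F_i/F_{i-1}$. If $(\sum_i D_{F_i})^2=0$, then $c_2(E)=0$.*

*Proof.* The $D_{F_i}$ are nef, so all products $D_{F_i}\cdot D_{F_j}$ vanish. The nef bundle $V_i=(F_i/F_{i-1})^\vee\otimes(\det F_{i-1})^{-1}$ has first Chern class in their span. So $c_1(V_i)^2=0$, and $c_2(V_i)=0$ by (F4). Hence $\mathrm{ch}_2(F_i/F_{i-1})=\mathrm{ch}_2(V_i)=0$. Now sum over $i$. ∎

## 3. The vanishing theorems

### 3.1. Proof of Theorem C(1)

We may assume $\operatorname{tr}\phi=0$. If $\phi=0$, apply Lemma 2.2 to $0\subset E$. Otherwise $\phi$ takes values in $E\otimes N$ for a saturated invertible $N\subset\Omega_X^1$, and the $\omega_i$ are sections of $N$. Put
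$$q_j=(\phi-\omega_1)\cdots(\phi-\omega_j)\colon E\to E\otimes N^{j}.$$
Let $F_j$ and $I_j$ be the Higgs subbundles such that, generically, $\ker q_j=F_j$ and $\operatorname{Im}q_j=I_j\otimes N^j$. Then $F_r=E$ by Cayley–Hamilton, and $\phi$ acts on $F_j/F_{j-1}$ as $\omega_j$.

The map $E/F_j\to I_j\otimes N^j$ is generically an isomorphism. Taking its determinant gives
$$D_{F_j}+D_{I_j}\preceq j\operatorname{rk}(I_j)\,\nu .$$
Since $D_{I_j}$ is nef, $\sum_j D_{F_j}\preceq c\,\nu$ for some $c\geq 0$. Now (2.1) and Lemma 2.2 give $c_2(E)=0$.

For the last assertion, let $x$ be a general point. The $\phi_t$ are simultaneously diagonalizable at $x$. By collinearity their trace-free parts have the form $\alpha(t)\operatorname{diag}(c_1,\dots,c_r)$ for a single covector $\alpha$. The hypothesis therefore holds at general points, and hence everywhere. ∎

### 3.2. Proof of Theorem B(1)

Let $\mathcal T$ be the $\mathbb C(X)$-vector space of endomorphisms $\phi_t$ of $E_\eta$, where $t$ runs over rational vector fields. Its elements commute, are nilpotent, and have rank at most $p-1$. Some $u\in\mathcal T$ has type $(p,1^{r-p})$. The case $p=1$ is covered by Theorem C(1).

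**The case $p=2$.** A linear space of endomorphisms of rank at most one either kills a common hyperplane or has all its images in a common line. Dualizing if necessary, we may assume that $\phi$ kills a subbundle $K$ of rank $r-1$. By Lemma 2.1, $K^\vee$ is nef. Hence $c_2(E)=c_2(K)-c_1(K)^2\le0$ by (F4), and (F2) gives equality.

**The case $p\ge4$, or $p=r=3$.** Write
$$E_\eta=\langle e_1,\dots,e_p\rangle\oplus W,\qquad ue_1=0,\quad ue_i=e_{i-1}\ (i\ge2),\quad uW=0 .$$
Put
$$S=\operatorname{Im}u^{p-1}=\langle e_1\rangle,\qquad K_j=\ker u^j=\langle e_1,\dots,e_j\rangle\oplus W\quad(2\le j\le p).$$

Let $v\in\mathcal T$. We first show that
$$vW\subset S. \tag{3.1}$$
For $w\in W$ and any $\varepsilon\in\mathbb C$, the $p$ vectors $(u+\varepsilon v)e_2,\dots,(u+\varepsilon v)e_p,(u+\varepsilon v)w$ are linearly dependent. Divide their wedge product by $\varepsilon$ and set $\varepsilon=0$. This gives $e_1\wedge\dots\wedge e_{p-1}\wedge vw=0$. Also $uvw=vuw=0$. Together these prove (3.1).

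Next write $ve_p=q(u)e_p+w_v$, with $q$ a polynomial and $w_v\in W$. Since $v$ commutes with $u$, we have $v=q(u)$ on $\operatorname{Im}u=\langle e_1,\dots,e_{p-1}\rangle$. Since $v$ is nilpotent, $q(0)=0$. Put $\beta(v)=q'(0)$, so that $ve_2=\beta(v)e_1$. Then $t\mapsto\beta(\phi_t)$ is a nonzero rational $1$-form. Let $N\subset\Omega^1_X$ be the subsheaf it determines.

It follows that $\phi$ acts as zero on the graded pieces of
$$0\subset S\subset K_2\subset K_3\subset\dots\subset K_p=E. \tag{3.2}$$
In particular, a product of $j\ge2$ elements of $\mathcal T$ kills $K_j$. Moreover,
$$v_1\cdots v_j\,e_{j+1}=\beta(v_1)\cdots\beta(v_j)\,e_1\qquad(2\le j\le p-1,\ v_i\in\mathcal T).$$
For $j<p-1$ this is a computation inside $\operatorname{Im}u$. For $j=p-1$ there is one additional term, $v_1\cdots v_{p-2}w_{v_{p-1}}$. It vanishes by (3.1) if $p\ge4$, and because $W=0$ if $p=r=3$.

The $j$-th iterate of $\phi$ therefore induces a nonzero map of line bundles $K_{j+1}/K_j\to S\otimes N^{j}$. This map is defined wherever $N$ is a subbundle, and it extends over the remaining finite set. Hence
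$$D_{K_j}-D_{K_{j+1}}+D_S\preceq j\nu\qquad(2\le j\le p-1).$$
Since $D_{K_p}=0$, summation gives
$$D_{K_j}+(p-j)D_S\preceq\bigl(j+\dots+(p-1)\bigr)\nu .$$
Thus $D_S+\sum_jD_{K_j}\preceq c\,\nu$ for some $c>0$. Apply (2.1), and then Lemma 2.2 to (3.2). ∎

### 3.3. Proof of Theorem A(1)

If the three eigenvalues coincide, subtract their common value and apply Theorem B(1). If $\phi$ has diagonalizable type, apply Theorem C(1).

In the remaining case we may assume that the eigenvalues are $0,0,\omega$ with $\omega\ne0$. Then $E_\eta=U\oplus\Lambda$, where $\phi$ acts as $\omega$ on the line $\Lambda$, and is nonzero and nilpotent on the plane $U$. Commuting nilpotent $2\times2$ matrices are proportional. So $\phi|_U=n\otimes\beta$, with $n$ nilpotent of rank one and $\beta$ a nonzero rational $1$-form.

Put $S=\operatorname{Im}n$ and $T=S\oplus\Lambda$ inside $E_\eta$. Extend $S,\Lambda,U,T$ to Higgs subbundles. The flags $S\subset U\subset E$ and $S\subset T\subset E$ give
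$$c_2(E)=D_S\cdot D_U-D_S^2-D_U^2=D_S\cdot D_T-D_S^2-D_T^2. \tag{3.3}$$

Let $Z$ and $Z'$ be the zero divisors of the maps of line bundles $\Lambda\to T/S$ and $T/S\to E/U$. The Higgs field induces maps
$$T/S\to\Lambda\otimes\Omega^1_X,\qquad E/U\to (T/S)\otimes\Omega^1_X .$$
Their composites with the preceding two maps are multiplication by $\omega$. For a prime divisor $C$, let $\operatorname{ord}_C\omega$ be the vanishing order of $\omega$ as a section of $\Omega_X^1$. We obtain
$$\operatorname{mult}_CZ\le\operatorname{ord}_C\omega,\qquad \operatorname{mult}_CZ'\le\operatorname{ord}_C\omega. \tag{3.4}$$
The effective divisor $F=Z+Z'$ has class $D_\Lambda+D_U$, so it is nef.

If $D_S\cdot F=0$, then $D_S\cdot D_U=0$. So $c_2(E)\le0$ by (3.3), and (F2) finishes the proof. Assume from now on that $D_S\cdot F>0$.

**Claim.** *$\operatorname{mult}_CF\le\operatorname{ord}_C\omega$ for every prime divisor $C$.*

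Let $\Gamma=\bigcup C_i$ be a connected component of the support of $F$, and let $F_\Gamma=\sum f_iC_i$ be the part of $F$ supported on it. The form $\omega$ is closed, and it vanishes along $\Gamma$ by (3.4). Its local primitives that vanish on $\Gamma$ are unique. They glue to a holomorphic function $h$ near $\Gamma$ with $dh=\omega$.

Put $m_i=\operatorname{ord}_{C_i}h\ge1$ and $G=\sum m_iC_i$. Then $\operatorname{ord}_{C_i}\omega=m_i-1$. Also $G\cdot C_i\le0$ for all $i$, because $\operatorname{div}h-G$ is effective and contains no $C_i$.

Let $c=\max_i f_i/m_i$. The divisor $cG-F_\Gamma$ is effective, omits some component of $\Gamma$, and has nonpositive intersection with every $C_i$. Since $\Gamma$ is connected, this divisor is zero. So $F_\Gamma=cG$, and $F\cdot C_i=0$ for every $i$. In particular $D_\Lambda\cdot C_i=0$.

This holds for each connected component, so $F^2=F\cdot F_\Gamma=F_\Gamma^2=0$. By the Hodge index theorem, $F_\Gamma$ is numerically a positive multiple of $F$. Hence $D_S\cdot C_j>0$ for some component $C_j$ of $\Gamma$.

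This $C_j$ is not a component of $Z$. Indeed, the subbundles $S$ and $\Lambda$ coincide along $Z$, whereas $D_\Lambda\cdot C_j=0$. So (3.4) gives $f_j\le m_j-1$, and therefore $c<1$. Consequently $f_i\le m_i-1$ for all $i$, which proves the claim.

Let $\Pi$ be the projection of $E_\eta$ onto $\Lambda$ along $U$. It factors through the inverse of $\Lambda\to E/U$, so its poles are bounded by $F$. By the claim, $\Pi\otimes\omega$ is regular on $X$.

Hence $\phi-\Pi\otimes\omega$ is regular. It kills $T$ and induces a nonzero map $E/T\to S\otimes N$, where $N$ is determined by $\beta$. Thus $D_S+D_T\preceq\nu$. By (2.1) we get $D_S^2=D_S\cdot D_T=D_T^2=0$, and (3.3) gives $c_2(E)=0$. ∎

## 4. A counterexample of rank three

We prove Theorem A(2). Throughout this section $\{i,j,k\}=\{1,2,3\}$.

### 4.1. The surface

Let $A$ be an elliptic curve, with Weierstrass function $\wp$ and a nonzero holomorphic $1$-form $\zeta$. Choose seven $\mathbb Z$-linearly independent points $p_1,p_2,p_3,q_1,q_2,q_3,\tau\in A$, and put $\Theta_k=\{\pm p_k,\pm q_k\}$. Then:

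**(G1)** $\tau\notin\Theta_1+\Theta_2+\Theta_3$.

**(G2)** The addition map $\Theta_i\times\Theta_j\to A$ is injective.

Let $\pi_k\colon\Sigma_k\to A$ be the double cover defined by
$$z_k^2=\frac{\wp-\wp(p_k)}{\wp-\wp(q_k)} .$$
It is branched exactly over $\Theta_k$. The function $z_k$ on $\Sigma_k$ has two simple zeros and two simple poles, and these are the four ramification points. Define
$$X=\{(c_1,c_2,c_3)\in\Sigma_1\times\Sigma_2\times\Sigma_3:\ \pi_1(c_1)+\pi_2(c_2)+\pi_3(c_3)=\tau\}.$$

Each projection $X\to\Sigma_i\times\Sigma_j$ is a ramified double cover, and it is étale wherever $\pi_k$ is étale at $c_k$. By (G1), at every point of $X$ at least one of the three projections is étale. So $X$ is smooth. Being a smooth ramified double cover of a connected surface, it is connected.

Regard $z_k$ as a morphism $X\to\mathbb P^1$. Put $H_k=z_k^*\mathcal O(1)$ and $h_k=c_1(H_k)$. Write $z_k=x_k/y_k$, where $x_k,y_k\in H^0(X,H_k)$ have no common zero.

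Let $R_k$ be the divisor $x_ky_k=0$. By (G1), $R_1\cap R_2\cap R_3=\emptyset$. The étale projections show that the $R_k$ are smooth and meet transversally. Each of the sets $\{x_j=x_k=0\}$, $\{y_j=y_k=0\}$ and $\{x_j=y_k=0\}$ has $2\cdot2\cdot2=8$ points. Hence
$$h_k^2=0,\qquad h_j\cdot h_k=8 .$$
We split $R_j\cap R_k$ into two sets of $16$ points:
$$P_i=\{x_j=x_k=0\}\cup\{y_j=y_k=0\},\qquad Q_i=\{x_j=y_k=0\}\cup\{y_j=x_k=0\}.$$

Let $\alpha_k$ be the pullback of $\zeta$ under $X\to\Sigma_k\to A$. Then $\alpha_1+\alpha_2+\alpha_3=0$, and $\alpha_k$ is divisible by $x_ky_k$ as a section of $\Omega^1_X$. Put
$$\omega_1=0,\qquad\omega_2=\alpha_3,\qquad\omega_3=-\alpha_2 .$$
Then
$$\omega_i-\omega_j=\pm\alpha_k\equiv0\pmod{x_ky_k}. \tag{4.1}$$

### 4.2. The Higgs bundle

Let $M_i=H_j\otimes H_k$. Define $E\subset M_1\oplus M_2\oplus M_3$ to be the sheaf of local sections $(s_1,s_2,s_3)$ such that, for all $\{i,j,k\}=\{1,2,3\}$,
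$$x_is_i\equiv x_js_j\pmod{x_k},\qquad y_is_i\equiv y_js_j\pmod{y_k}. \tag{4.2}$$
Both sides of each congruence are sections of $H_1\otimes H_2\otimes H_3$. Define
$$\phi(s_1,s_2,s_3)=(s_1\otimes\omega_1,\ s_2\otimes\omega_2,\ s_3\otimes\omega_3).$$
By (4.1), each $\phi_t$ preserves the congruences (4.2). Since $\phi$ is diagonal, $\phi\wedge\phi=0$.

Let $\rho_i\colon E\to M_i$ be the $i$-th projection. Let $\iota_i\colon M_i^{-1}\to E$ be multiplication by $x_jy_jx_ky_k$ into the $i$-th summand. Both maps are compatible with the Higgs fields when $M_i^{\pm1}$ is given the field $\omega_i$.

**Lemma 4.1.** *The sheaf $E$ is locally free of rank three, and $\det E\cong\mathcal O_X$. The zero scheme of $\rho_i$ is the reduced set $P_i$, and the zero scheme of $\iota_i$ is the reduced set $Q_i$.*

*Proof.* Work near a point and trivialize the line bundles. The congruences are symmetric under permuting the indices, and under exchanging all the $x$'s with the $y$'s. So we may assume that $x_1,y_1$ are units, and that one of the following cases holds.

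*Case I: $y_2$ and $y_3$ are units.* The conditions (4.2) say exactly that
$$w=\frac{x_1s_1-x_2s_2-x_3s_3}{x_2x_3}$$
is regular. So $E$ is free, with coordinates $(s_2,s_3,w)$. The maps $\rho_2,\rho_3$ are surjective, and the image of $\rho_1$ is the ideal $(x_2,x_3)$. The $w$-coordinate of each $\iota_i$ is a unit. The inclusion $E\to\bigoplus M_i$ has determinant $x_2x_3$, up to a unit.

*Case II: $y_2$ and $x_3$ are units.* The conditions (4.2) say exactly that
$$w_2=\frac{y_1s_1-y_2s_2}{y_3},\qquad w_3=\frac{x_1s_1-x_3s_3}{x_2}$$
are regular. So $E$ is free, with coordinates $(s_1,w_2,w_3)$. All three $\rho_i$ are surjective. The $w_2$-coordinate of $\iota_2$ and the $w_3$-coordinate of $\iota_3$ are units. Up to a unit, $\iota_1$ has coordinates $(x_2y_3,\ y_1x_2,\ x_1y_3)$, which generate the ideal $(x_2,y_3)$. The inclusion has determinant $x_2y_3$, up to a unit.

This proves local freeness and identifies the zero schemes. It also shows that
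$$\det E\cong M_1\otimes M_2\otimes M_3\otimes\mathcal O(-R_1-R_2-R_3)\cong\mathcal O_X.\qquad∎$$

### 4.3. The second Chern class

Let $Y\to X$ be the blow-up of the six disjoint sets $P_i,Q_i$. Let $\mathcal P_i,\mathcal Q_i$ be the corresponding exceptional divisors. We omit pullback symbols. By Lemma 4.1, on $Y$ we have Higgs line subbundles and Higgs line bundle quotients
$$S_i=M_i^{-1}(\mathcal Q_i)\subset E,\qquad E\twoheadrightarrow T_i=M_i(-\mathcal P_i),$$
both with Higgs field $\omega_i$. Let $U_i=\ker(E\to T_i)$. Then $S_i\subset U_k$ for $i\ne k$. Put
$$a_i=-c_1(S_i)=h_j+h_k-\mathcal Q_i,\qquad b_i=c_1(T_i)=h_j+h_k-\mathcal P_i .$$

The sections $x_jx_k$ and $y_jy_k$ of $M_i$ have common zero scheme $Q_i$. The sections $x_jy_k$ and $y_jx_k$ have common zero scheme $P_i$. Hence $S_i^{-1}$ and $T_i$ are each generated by two global sections. In particular, **$a_i$ and $b_i$ are nef**.

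We have $a_i^2=b_i^2=16-16=0$. The flag $S_1\subset U_2\subset E$ has graded pieces of classes $-a_1$, $a_1-b_2$ and $b_2$. Therefore
$$c_2(E)=a_1\cdot b_2-a_1^2-b_2^2=(h_2+h_3)\cdot(h_1+h_3)=24 .$$

On $X$, the eigenvalues are generically distinct. So the proper nonzero saturated Higgs subsheaves are the $\operatorname{Im}\iota_i$ and the $\ker\rho_i$. They have first Chern class $-(h_j+h_k)$. Hence $(E,\phi)$ is stable for every polarization.

### 4.4. Curve semistability

Let $g\colon C\to X$ be a morphism from a curve. We may assume that $g$ is nonconstant, and we lift it to $Y$. The lift is not contained in an exceptional curve, so $\mathcal P_i$ and $\mathcal Q_i$ have nonnegative degree on $C$.

The bundle $g^*E$ has rank three and degree zero. We must show that its Higgs line subbundles have degree $\le0$, and that its Higgs line bundle quotients have degree $\ge0$. Each such line bundle has Higgs field $g^*\omega_i$ for some $i$.

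**Simple eigenvalue.** Suppose $g^*\omega_i$ differs from the other two eigenvalues. Then the subbundle is $g^*S_i$, respectively the quotient is $g^*T_i$. The required inequalities hold because $a_i$ and $b_i$ are nef.

**Multiple eigenvalue.** Suppose $g^*\omega_i=g^*\omega_j$. Then $g^*\alpha_k=0$, so the coordinate $c_k$ is constant on $C$. The coordinates $c_i$ and $c_j$ are both nonconstant, since $X$ is finite over each product of two factors. In particular $g^*\omega_k\ne g^*\omega_i$.

The sum $\pi_i(c_i)+\pi_j(c_j)$ is constant on $C$. By (G2), the image of $C$ in $X$ contains at most one point of $R_i\cap R_j=P_k\cup Q_k$. If it contains one, then one of $x_i,y_i$ vanishes at that point. On $Y$ this section vanishes along the corresponding exceptional curve, and it is not identically zero on $C$. Hence
$$h_k\cdot C=0,\qquad(\mathcal P_k+\mathcal Q_k)\cdot C\le h_i\cdot C. \tag{4.3}$$

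A Higgs line subbundle with field $g^*\omega_i$ maps to zero in $g^*T_k$, so it lies in $g^*U_k$. The bundle $U_k$ is an extension of $U_k/S_i$ by $S_i$. We know that $\deg g^*S_i\le0$, and by (4.3),
$$\deg g^*(U_k/S_i)=(a_i-b_k)\cdot C=(h_k-h_i+\mathcal P_k-\mathcal Q_i)\cdot C\le0 .$$
So every line subbundle of $g^*U_k$ has degree $\le0$.

A Higgs line bundle quotient with field $g^*\omega_i$ kills $g^*S_k$, so it is a quotient of $g^*(E/S_k)$. The bundle $E/S_k$ is an extension of $T_i$ by $U_i/S_k$. We know that $\deg g^*T_i\ge0$, and by (4.3),
$$\deg g^*(U_i/S_k)=(a_k-b_i)\cdot C=(h_i-h_k+\mathcal P_i-\mathcal Q_k)\cdot C\ge0 .$$
So every line bundle quotient of $g^*(E/S_k)$ has degree $\ge0$. This completes the proof of Theorem A(2). ∎

## 5. Nilpotent counterexamples

We prove Theorem B(2), using the following criterion.

**Lemma 5.1.** *Let $(V,\theta)$ be a Higgs bundle on a curve $C$, with $V=V_+\oplus V_0\oplus V_-$ as a vector bundle. Suppose that $V_+,V_0,V_-$ are direct sums of line bundles of degrees $\mu+d,\ \mu,\ \mu-d$ respectively, where $d\ge0$ and $\operatorname{rk}V_+=\operatorname{rk}V_-$. Suppose that either $d=0$, or the component $V_+\to V_-\otimes K_C^m$ of some iterate $\theta^m$ is generically injective. Then $(V,\theta)$ is semistable.*

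*Proof.* Let $W$ be a Higgs subbundle. The filtration $V_+\subset V_+\oplus V_0\subset V$ induces graded pieces $W_+\subset V_+$, $W_0\subset V_0$ and $W_-\subset V_-$ of $W$. Thus
$$\deg W\le\mu\operatorname{rk}W+d\,(\operatorname{rk}W_+-\operatorname{rk}W_-).$$
If $d>0$, the given component embeds $W_+$ in $W_-\otimes K_C^m$. So in either case the last term is $\le0$. ∎

Let $B$ be a hyperelliptic curve of genus five. Let $H$ be its hyperelliptic line bundle, and $x,y$ a basis of $H^0(B,H)$. Since $K_B\cong H^4$, there is a nonzero map $H^a\to H^b\otimes K_B$ whenever $a-b\le4$.

Put $X=B\times B$. Let $H_i,K_i,x_i,y_i$ be the pullbacks of $H,K_B,x,y$ from the $i$-th factor. Then $\Omega^1_X=K_1\oplus K_2$ and $H_1\cdot H_2=4$. Put
$$\delta_\pm=x_1y_2\pm y_1x_2\in H^0(X,H_1\otimes H_2).$$
For a curve $g\colon C\to X$, put $d_i=\deg g^*H_i$. We use the following observation.

**(†)** *If $d_1>d_2$, then $C$ dominates the first factor, and $g^*\delta_+$ and $g^*\delta_-$ are nonzero. The same holds with the factors exchanged.*

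Indeed, if $g^*\delta_\pm=0$, the two maps $C\to\mathbb P^1$ differ by an automorphism of $\mathbb P^1$, and so $d_1=d_2$.

Below, $\langle\ ,\ \rangle$ denotes the determinant pairing on $\mathbb C^2$.

### 5.1. Type $(3,1)$

Let $v_i=(x_i,y_i)$. Define $2\times2$ matrices by
$$n_i(w)=\langle v_i,w\rangle v_i,\qquad n_{12}(w)=\langle v_2,w\rangle v_1+\langle v_1,w\rangle v_2 .$$
Their entries are sections of $H_i^2$ and $H_1\otimes H_2$ respectively. Where $\delta_-=\langle v_1,v_2\rangle$ is nonzero, their expressions in the basis $v_1,v_2$ are
$$n_1=\delta_-\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad n_2=\delta_-\begin{pmatrix}0&0\\-1&0\end{pmatrix},\qquad n_{12}=\delta_-\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$
Hence
$$n_i^2=0,\qquad n_{12}n_i=-n_in_{12},\qquad [n_1,n_2]=\delta_-n_{12},\qquad\det n_{12}=-\delta_-^2. \tag{5.1}$$

Let $E=H_1^{\oplus2}\oplus H_2^{\oplus2}$. Define $A_i\colon E\to E\otimes H_i^2$ by the block matrices
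$$A_1=\begin{pmatrix}n_1&0\\ n_{12}&n_1\end{pmatrix},\qquad A_2=\begin{pmatrix}n_2&\delta_-\mathrm{id}\\0&-n_2\end{pmatrix}.$$
By (5.1), $A_1^2=A_2^2=0$ and
$$A_1A_2=A_2A_1=\begin{pmatrix}n_1n_2&\delta_-n_1\\ n_{12}n_2&-n_2n_1\end{pmatrix}\ne0 .$$
Let $\beta_i\colon H_i^2\to K_i$ be the pullback of a nonzero map $H^2\to K_B$. Then $\phi=\beta_1A_1+\beta_2A_2$ is a Higgs field. It satisfies $\phi_t^3=0$, and $\phi_t^2\neq0$ for general $t$. So it is nilpotent of type $(3,1)$.

Let $g\colon C\to X$ be a curve. If $d_1>d_2$, the component $\beta_1n_{12}$ of $\phi$ from $H_1^{\oplus2}$ to $H_2^{\oplus2}$ is generically injective on $C$, by (†) and (5.1). If $d_2>d_1$, the same holds for the component $\beta_2\delta_-$ in the opposite direction. Lemma 5.1, with $V_0=0$, covers these two cases and the case $d_1=d_2$. So $(E,\phi)$ is curve semistable. However,
$$\Delta(E)=16-\tfrac38\cdot32=4 .$$
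Since $H\cong\mathcal O(2w)$ for a Weierstrass point $w$, we can twist $E$ so that $c_1(E)=0$.

### 5.2. Type $(p_1,p_2)$ with $p_1,p_2\ge2$

Let $L=H_1\otimes H_2^{-1}$ and $E_0=L\oplus\mathcal O^{2}\oplus L^{-1}$. Put $u_i=(x_i^2,y_i^2)$, so that $\langle u_1,u_2\rangle=\delta_+\delta_-$. Define $f_i\colon H_i^{-2}\to E_0$ and $\ell_i\colon E_0\to H_i^{2}$ by
$$f_1=(0,\,u_1,\,\delta_+),\qquad \ell_1(s,w,s')=\langle u_1,w\rangle-\delta_-s,$$
$$f_2=(\delta_+,\,u_2,\,0),\qquad \ell_2(s,w,s')=\langle u_2,w\rangle+\delta_-s'.$$
Then
$$\ell_if_j=0\qquad\text{for all }i,j\in\{1,2\}. \tag{5.2}$$

Let $E=E_0\oplus\mathcal O^{p_1-2}\oplus\mathcal O^{p_2-2}$. For $i=1,2$, consider the chain
$$E_0\xrightarrow{\ \ell_i\ }H_i^2\rightsquigarrow\underbrace{\mathcal O\rightsquigarrow\cdots\rightsquigarrow\mathcal O}_{p_i-2}\rightsquigarrow H_i^{-2}\xrightarrow{\ f_i\ }E_0 .$$
Here $M\rightsquigarrow M'$ denotes a nonzero map $M\to M'\otimes K_i$ pulled back from the $i$-th factor. For $p_i=2$ there is a single such arrow, $H_i^2\rightsquigarrow H_i^{-2}$.

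The chain gives $p_i-1$ maps between the successive summands $E_0,\mathcal O,\dots,\mathcal O,E_0$ of $E$. Let $\phi_i\colon E\to E\otimes K_i$ be their sum, extended by zero on the other trivial summands. By (5.2), $\phi_1\phi_2=\phi_2\phi_1=0$. Hence $\phi=\phi_1+\phi_2$ is a Higgs field.

At a general point $u_1,u_2$ are linearly independent. Hence so are $f_1,f_2$, and so are $\ell_1,\ell_2$. Choose vectors $w_1,w_2\in E_0$ dual to $\ell_1,\ell_2$. By (5.2), the vectors $w_1,w_2,f_1,f_2$ form a basis of $E_0$. For general $t$, the vector $w_i$ generates a Jordan chain of $\phi_t$ of length $p_i$, ending in a multiple of $f_i$. The two chains form a basis of $E$. Thus $\phi$ is nilpotent of type $(p_1,p_2)$.

Let $g\colon C\to X$ be a curve with $d_1>d_2$. Since $\phi_2$ kills $L$ and $\phi_2\phi_1=0$, the $(p_1-1)$-st iterate of $\phi$ agrees with $\phi_1^{p_1-1}$ on $L$. Its component from $L$ to $L^{-1}$ is $-\delta_+\delta_-$ times a nonzero section pulled back from the first factor. By (†), this component remains nonzero on $C$.

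If $d_2>d_1$, use in the same way the component of the $(p_2-1)$-st iterate from $L^{-1}$ to $L$. Lemma 5.1 now shows that $(E,\phi)$ is curve semistable. It has $c_1(E)=0$ and
$$c_2(E)=-c_1(L)^2=8 .$$

### 5.3. The remaining partitions

A partition not covered by Theorem B(1) either has two parts that are at least $2$, or has the form $(3,1^k)$ with $k\ge1$. Start with the corresponding example above, normalized so that $c_1=0$.

For each remaining part $m$, add a direct summand $(\mathcal O^m,J_m\otimes\gamma)$. Here $J_m$ is a nilpotent Jordan block and $\gamma$ is a nonzero holomorphic $1$-form. These summands are semistable of degree zero on every curve, and they do not change the Chern classes. This proves Theorem B(2). ∎

## 6. Three or more eigenvalues

We prove Theorem C(2). Take the Higgs bundle $(E,\phi)$ on the surface $Y$ of §4.3. Each $S_i^{-1}$ is nontrivial and generated by two sections. So $S_i\cong\psi_i^*\mathcal O(-1)$ for a nonconstant morphism $\psi_i\colon Y\to\mathbb P^1$.

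After a generically finite pullback, we may assume that each $\psi_i$ factors through the double cover $B\to\mathbb P^1$ of Section 5. Pulling back from $B$ then gives nonzero sections
$$\beta_i\in H^0(Y,S_i\otimes\Omega^1_Y),\qquad\gamma_i\in H^0(Y,\Omega^1_Y),\qquad\text{with }\ \beta_i\wedge\gamma_i=0 .$$

Given $p_1,p_2,p_3\ge1$, let $E'=E\oplus\bigoplus_i\mathcal O^{p_i-1}$, where $\mathcal O^{p_i-1}$ has basis $e_{i,1},\dots,e_{i,p_i-1}$. Extend $\phi$ to $E'$ by
$$\phi(e_{i,1})=e_{i,1}\otimes\omega_i+\beta_i,\qquad\phi(e_{i,m})=e_{i,m}\otimes\omega_i+e_{i,m-1}\otimes\gamma_i\quad(m\ge2).$$
The condition $\phi\wedge\phi=0$ holds because $\phi$ acts on $S_i$ as $\omega_i$ and $\beta_i\wedge\gamma_i=0$. A general $\phi_t$ has, for each $i$, one Jordan block of size $p_i$ with eigenvalue $\omega_i(t)$.

The Higgs bundle $E'$ contains $E$ as a Higgs subbundle, and the quotient has trivial underlying bundle. On every curve, $E'$ is therefore an extension of semistable Higgs bundles of degree zero. So $E'$ is curve semistable, with $c_1(E')=0$ and $c_2(E')=c_2(E)\ne0$.

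Any further Jordan blocks are obtained by adding summands $(\mathcal O^m,\ \mathrm{id}\otimes\omega+J_m\otimes\gamma_1)$. Here $\omega$ is one of the $\omega_i$, or another holomorphic $1$-form if a new eigenvalue is required. This realizes every type with at least three distinct eigenvalues. ∎
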